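# A short proof of the partitioning-by-degree theorem for experiments on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan, Pillai and Volfovsky bounded the error caused by network interference when treatment is randomized within blocks of vertices of similar degree. We give a one-page proof of a stronger bound. Its main ingredients are the hypergeometric variance formula, a telescoping sum and Cauchy–Schwarz. We also show by counterexample that two constants in the original statement are wrong for large blocks. Our bound improves every term of the corrected statement, for every block size. For blocks of size at most four, including matched pairs, it implies the statement exactly as printed.

## 1. The theorem

### Setting

Let $p,q,n$ be positive integers, and put $r=p+q$ and $\rho=p/r$. Let $G$ be a simple graph on a set $V$ of $rn$ vertices, with neighborhoods $N(v)$, degrees $d(v)$, minimum degree $\delta\ge1$ and maximum degree $d_{\max}$.

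List the vertices by increasing degree, breaking ties arbitrarily, and cut the list into consecutive blocks $S_1,\dots,S_n$ of size $r$. Independently in each block, treat a uniformly random set of $p$ vertices. Let $Z_v$ indicate that $v$ is treated, and set
$$
\chi_v=rZ_v-p\in\{q,-p\},\qquad X_v=\frac1{d(v)}\sum_{w\in N(v)}Z_w .
$$

Let $\mathcal B$ be the set of pairs $(s,x)$ where $s$ is a degree occurring in $G$ and $x\in\{0,1/s,\dots,1\}$. In [1] such a pair is written $(a,b)=(sx,s-sx)$. Fix $K_1\ge0$ and $K_2>0$, and put
$$
\mathbf d\big((s,x),(s',x')\big)=K_1\frac{|s-s'|}{d_{\max}}+K_2|x-x'| .
$$
Call $f:\mathcal B\to\mathbb R$ *admissible* if it is 1-Lipschitz for $\mathbf d$. Define
$$
\xi(f)=\frac1{pqn}\sum_{v}\chi_v\,f(d(v),X_v),\qquad W=\sup_{f\text{ admissible}}|\xi(f)| .
$$

In the outcome model $y_v=x_v+t_vZ_v+f(d(v),X_v)$, the variable $\xi(f)$ is the contribution of interference to the difference-in-means estimator. Its mean is the bias of that estimator for the average of the $t_v$. The variable $W$ is the Wasserstein norm of the measure $D_T$ in [1]. Write $\|U\|_2=(\mathbb EU^2)^{1/2}$.

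### The known result

The main theorem of Jagadeesan, Pillai and Volfovsky [1, Theorem 6.3] asserts the following for admissible $f$, with $m=\min\{r-1,\delta\}$:
$$
\|W\|_2,\ \|\xi(f)\|_2\ \le\ \frac{2K_1}{\sqrt{pq}\,n}+\frac{4K_2}{r\sqrt\delta}+\frac{rK_2m}{pq\,\delta},\tag{A}
$$
$$
|\mathbb E\,\xi(f)|\le\frac{(K_1+K_2)\,m}{(r-1)\,\delta}.\tag{B}
$$
Statements and numbering refer to the arXiv version of [1]. I have not compared them with the journal version.

The proof of (A) in [1] decomposes $D_T$ over pairs of vertices. It estimates second moments conditional on the assignments of each pair (Lemma B.1), sums these estimates (Proposition 5.9), and bounds a partition constant $C_{\mathcal P^*}$ (Lemma 6.2). The proof of (B) uses an auxiliary random coupling (Lemmas A.2, A.1 and 3.3).

I know of no other proof. Later work on direct effects treats Bernoulli assignment [2, 3], or a different design and estimator [4].

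The derivation of (A) contains two slips. To describe them, put
$$
c_r=\max_{k\in\{0,\dots,r\}}\sqrt{\frac{k(r-k)}{r-1}}=\sqrt{\frac{\lfloor r^2/4\rfloor}{r-1}} .
$$
Then $1\le c_r\le\sqrt{r-1}\le\sqrt{pq}$, and $c_r\le2$ exactly when $r\le15$.

* Lemma 6.2 counts the $k$-th degree gap in a block at most $r-1$ times, but it occurs $k(r-k)$ times. The argument gives $C_{\mathcal P^*}\le2c_r^2$, rather than $C_{\mathcal P^*}\le 2$.
* The term $\frac1{rn}\sum_v4K_2/\sqrt{d(v)}$ in Proposition 5.9 has $rn$ summands. It gives $4K_2/\sqrt\delta$, rather than $4K_2/(r\sqrt\delta)$.

With these slips repaired, the bound of [1] reads
$$
\|W\|_2,\ \|\xi(f)\|_2\ \le\ \frac{2c_r^2K_1}{\sqrt{pq}\,n}+\frac{4K_2}{\sqrt\delta}+\frac{rK_2m}{pq\,\delta}.\tag{A$'$}
$$
Section 3 shows that both of the affected terms need correcting.

### What is new

**Theorem 1.** *For all $p,q,n,G$ as above and every admissible $f$,*
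$$
\|\xi(f)\|_2\le\|W\|_2\le\frac{c_rK_1}{\sqrt{pq}\,n}+\frac{K_2}{\sqrt\delta},
\qquad\qquad
|\mathbb E\,\xi(f)|\le\frac{K_2\,m}{(r-1)\,\delta}.
$$

Compared with (A′), the first term is smaller by a factor $2c_r$, the second is smaller by a factor 4, and the third is gone. The coefficient of $K_1$ is optimal for every $p,q$. The bias bound is (B) with $K_1$ removed. For $r\le4$, Theorem 1 also implies (A) as printed.

In particular, $\|W\|_2\le K_1/n+K_2/\sqrt\delta$. The interference term therefore vanishes as $n,\delta\to\infty$, without the assumption in [1] that $p$ and $q$ stay fixed.

Section 2 is the entire proof. Its idea is to compare each $X_v$ with the constant $\rho$, instead of comparing vertices with each other. This removes all the conditional moment calculations.

## 2. Proof of Theorem 1

**Step 1: one variance formula.** Write $\chi(A)=\sum_{v\in A}\chi_v$. Every assignment satisfies
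$$
\chi(S_i)=0,\qquad \sum_{v\in S_i}\chi_v^2=pqr .
$$
By symmetry, $\mathbb E\chi_v=0$, $\mathbb E\chi_v^2=pq$, and $\mathbb E\chi_v\chi_w=-pq/(r-1)$ for distinct $v,w$ in one block. The blocks are independent. So for any fixed $A\subseteq V$, with $k_i=|A\cap S_i|$,
$$
\mathbb E\,\chi(A)^2=pq\sum_i\frac{k_i(r-k_i)}{r-1}\le pq\,|A|.\tag{1}
$$

We use (1) twice. The set $A_t=\{v:d(v)>t\}$ is a final segment of the list, so it splits at most one block. Also $X_v-\rho=\chi(N(v))/(r\,d(v))$. Hence
$$
\|\chi(A_t)\|_2\le c_r\sqrt{pq},\qquad \mathbb E(X_v-\rho)^2\le\frac{pq}{r^2\delta}.\tag{2}
$$

**Step 2: the bound on $W$.** Extend an admissible $f$ to $\mathbb R^2$ by McShane's formula [5], $z\mapsto\min_{u\in\mathcal B}\{f(u)+\mathbf d(z,u)\}$. This agrees with $f$ on $\mathcal B$, and it is 1-Lipschitz as a minimum of 1-Lipschitz functions. Put $h(s)=f(s,\rho)$. Telescoping gives
$$
f(d(v),X_v)=h(0)+\sum_{t=0}^{d_{\max}-1}\big(h(t+1)-h(t)\big)\mathbf 1_{\{v\in A_t\}}+e_v,
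$$
where $|h(t+1)-h(t)|\le K_1/d_{\max}$ and $|e_v|\le K_2|X_v-\rho|$.

Multiply by $\chi_v$ and sum over $v$. The constant $h(0)$ drops out because $\chi(V)=0$. Apply Cauchy–Schwarz to $\sum_v\chi_ve_v$ and take the supremum over $f$:
$$
pqn\,W\le\frac{K_1}{d_{\max}}\sum_{t=0}^{d_{\max}-1}|\chi(A_t)|+K_2\sqrt{pqrn}\,\Big(\sum_v(X_v-\rho)^2\Big)^{1/2}.
$$
By (2) and the triangle inequality in $L^2$,
$$
pqn\,\|W\|_2\le K_1c_r\sqrt{pq}+K_2\sqrt{pqrn}\,\sqrt{\frac{rn\,pq}{r^2\delta}}
=K_1c_r\sqrt{pq}+\frac{K_2\,pqn}{\sqrt\delta}.
$$
Since $|\xi(f)|\le W$, this proves the first claim.

**Step 3: the bias.** Fix $v\in S_i$ and put $\phi=f(d(v),X_v)$. Note that $\chi_v=\sum_{w\in S_i\setminus\{v\}}(Z_v-Z_w)$.

For such a $w$, swapping $Z_v$ and $Z_w$ preserves the law of the assignment and negates $Z_v-Z_w$. It turns $\phi$ into a variable $\phi'$ with $|\phi-\phi'|\le K_2\mathbf 1_{\{w\in N(v)\}}/d(v)$. Since $\mathbb P(Z_v\ne Z_w)=2pq/(r(r-1))$,
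$$
\big|\mathbb E[(Z_v-Z_w)\phi]\big|=\tfrac12\big|\mathbb E[(Z_v-Z_w)(\phi-\phi')]\big|
\le\frac{pq}{r(r-1)}\cdot\frac{K_2\mathbf 1_{\{w\in N(v)\}}}{d(v)}.
$$
Sum over $w$, using $|N(v)\cap S_i|/d(v)\le\min\{(r-1)/\delta,1\}=m/\delta$. Then sum over the $rn$ vertices $v$ and divide by $pqn$. This gives the second claim. ∎

*Credit.* Formula (1) is the classical variance for sampling without replacement. Step 3 is a symmetrized form of the swap in [1, Lemma A.2]. Expanding outcomes about the treatment probability is a familiar device, used for smooth outcomes by Li and Wager [2].

## 3. Sharpness, and why (A) must be corrected

**Example 1: the coefficient of $K_1$.** Let $k=\lfloor r/2\rfloor$ and $n\ge2$, and let $G$ be the complete bipartite graph $K_{k,\,rn-k}$. The set $A$ of its $k$ high-degree vertices lies in the last block. For the admissible function $f(s,x)=K_1s/d_{\max}$,
$$
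\xi(f)=\Big(1-\frac{k}{rn-k}\Big)\frac{K_1\,\chi(A)}{pqn}.
$$
By (1),
$$
\|W\|_2\ge\Big(1-\frac{k}{rn-k}\Big)\frac{c_rK_1}{\sqrt{pq}\,n}.
$$
Fix $K_1=1$, take $n$ large, and then take $K_2$ small. This shows that $c_r$ cannot be lowered in Theorem 1. It also shows that the bound on $W$ in (A) is false for every $r\ge16$, whatever coefficients the $K_2$ terms are given.

**Example 2: the factor $1/r$.** Let $n=2$, $p=q=r/2$ and $K_1=0$. Let $G$ be a perfect matching between $S_1$ and $S_2$. All degrees equal 1, so this is a valid partition by degree. Take $f(s,x)=K_2x$, which also satisfies the normalization $f(s,0)=0$ of the model in [1].

If $e$ edges have both ends treated, then each block contributes $re-p^2$ to $\sum_v\chi_vX_v$. Hence $\xi(f)=K_2\chi(A)/(pq)$, where $A\subset S_1$ consists of the $p$ partners of the treated vertices of $S_2$. Conditioning on the assignment in $S_2$ and using (1) gives
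$$
\|\xi(f)\|_2=\frac{K_2}{\sqrt{r-1}} .
$$
The right side of (A) equals $8K_2/r$. So both bounds in (A) fail for every even $r\ge64$, whatever coefficient $K_1$ is given.

**Example 3: equality.** Let $G$ be the disjoint union of cliques on the blocks, with $K_1=0$ and $f(s,x)=K_2x$. Then $\xi(f)=-K_2/(r-1)$ for every assignment. The bias bound of Theorem 1 is thus attained for every $p,q$. For $r=2$, all its inequalities are equalities.

## Appendix. The printed constants hold for large $n$

This appendix is not used in the proof of Theorem 1. It shows that (A) as printed, although false in general, holds for every block size in the asymptotic regime of [1]. I leave open the exact range of small $n$ in which it holds, and in particular whether it holds for all $n$ when $5\le r\le15$.

Below, $C$ denotes constants depending only on $r$, and $K=K_1+K_2$.

**Proposition 2.** *In the setting of Section 1,*
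$$
\|W\|_2\le\frac{K_2m}{(r-1)\delta}+\frac{CK}{n^{1/14}\sqrt\delta}.
$$
*Consequently, (A) holds for every graph once $n\ge n_0(r,K_1/K_2)$.*

**Proof.** The consequence follows because $1/(r-1)\le r/(pq)$, and $CKn^{-1/14}\le4K_2/r$ for large $n$.

Put $Y_v=X_v-\rho=\sum_jY_{vj}$, where $Y_{vj}=\chi(N(v)\cap S_j)/(r\,d(v))$. These summands are independent, centered and bounded by $r/d(v)$, and at most $d(v)$ of them are not identically zero. Therefore $\sum_j\mathbb EY_{vj}^2=\mathbb EY_v^2$ and $\mathbb EY_v^4\le3r^4/\delta^2$.

Let $E_i$ average over the assignment in $S_i$ with the other blocks fixed, and put $Q_i=I-E_i$. For a family $g=(g_v)$ of real functions, define
$$
U_i=\sum_{v\in S_i}\chi_vg_v(Y_v),\qquad M(g)=\frac1{pqn}\sum_iQ_iU_i .
$$

*A variance bound.* Suppose that $g_v(0)=0$ and $g_v$ is $\ell_v$-Lipschitz. We claim that
$$
\|M(g)\|_2^2\le\frac{2}{rn^2\delta}\sum_v\ell_v^2.\tag{3}
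$$
We use a standard argument of Efron–Stein type [6]. The $Q_i$ are commuting orthogonal projections, so
$$
\Big\|\sum_iQ_iU_i\Big\|_2^2=\sum_{i,j}\mathbb E\big[(Q_jU_i)(Q_iU_j)\big]\le\sum_{i,j}\|Q_jU_i\|_2^2 .
$$
For $j=i$, Cauchy–Schwarz gives
$$
\|Q_iU_i\|_2^2\le\|U_i\|_2^2\le pqr\sum_{v\in S_i}\ell_v^2\,\mathbb EY_v^2 .
$$
For $j\ne i$, replacing each $Y_v$ by $Y_v-Y_{vj}$ in $U_i$ gives a variable annihilated by $Q_j$. Subtracting it from $U_i$ and applying Cauchy–Schwarz gives
$$
\|Q_jU_i\|_2^2\le pqr\sum_{v\in S_i}\ell_v^2\,\mathbb EY_{vj}^2 .
$$
Summing over $i,j$ and using (2) proves (3).

*Reduction.* For admissible $f$, extended as in Step 2, take $g_v(y)=f(d(v),\rho+y)-h(d(v))$. Then
$$
\xi(f)=\frac1{pqn}\sum_v\chi_vh(d(v))+\frac1{pqn}\sum_iE_iU_i+M(g).
$$
By Step 2, the supremum over $f$ of the modulus of the first term has $L^2$ norm at most $K_1/n$. This is at most $CK/\sqrt{n\delta}$, since $\delta<rn$. The swap in Step 3 involves only one block, so it bounds the modulus of the second term by $K_2m/((r-1)\delta)$, for every $f$ and every assignment. It remains to bound $\sup_f|M(g)|$.

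*Discretization.* Set $\eta=n^{-1/14}$, $\varepsilon=\eta/\sqrt\delta$, $L=\lceil\eta^{-2}\rceil$ and $R=L\varepsilon$. Split $V$ into $J\le2/\varepsilon$ classes $V_a$, on each of which $d(v)/d_{\max}$ varies by at most $\varepsilon$. Choose $u_a\in V_a$.

For $v\in V_a$, let $\tilde g_v$ interpolate $g_{u_a}$ linearly at the points $k\varepsilon$ with $|k|\le L$, and continue it by constants beyond $\pm R$. Then
$$
|g_v(y)-\tilde g_v(y)|\le 2K\varepsilon+Ky^2/R .
$$
The right side does not depend on $f$. Using $|Q_iU|\le|U|+E_i|U|$ and the fourth moment bound, we get
$$
\big\|\sup_f|M(g-\tilde g)|\big\|_2\le CK\Big(\varepsilon+\frac1{R\delta}\Big)\le\frac{CK\eta}{\sqrt\delta}.
$$

Finally, $\tilde g$ is a linear combination, with coefficients of modulus at most $K_2$, of the fixed 1-Lipschitz families
$$
y\mapsto\mathbf 1_{\{v\in V_a\}}\int_0^y\mathbf 1_{[k\varepsilon,(k+1)\varepsilon]}(t)\,dt,\qquad 1\le a\le J,\quad -L\le k<L .
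$$
Apply (3) to each of them. Since $\sum_a\sqrt{|V_a|}\le\sqrt{Jrn}$ and $J\le2\sqrt{rn}/\eta$,
$$
\big\|\sup_f|M(\tilde g)|\big\|_2\le2LK_2\sqrt{\frac{2J}{n\delta}}\le\frac{CK\eta^{-5/2}n^{-1/4}}{\sqrt\delta}=\frac{CK\eta}{\sqrt\delta}.
$$
Adding these bounds proves the proposition. ∎
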